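\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\title[Divisoriality by linear algebra]
  {An elementary solution of Heinzer's question on divisorial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We prove Tran's theorem that a local divisorial domain can have normalization
\(k[[x,y]]\), using greatest common divisors and linear algebra in place of
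injective modules and Matlis duality.
\end{abstract}
\maketitle

\section{Heinzer's question and its known solution}

Consider a domain \(D\) and its fraction field \(K\). A nonzero fractional
ideal \(I\) has a dual \((D:I)=\{z\in K\mid zI\subseteq D\}\) and a double dual
\(I_v=(D:(D:I))\supseteq I\). Thus \(b\in I_v\) means that \(zI\subseteq D\)
implies \(zb\in D\) for all \(z\in K\). One calls \(I\) \emph{divisorial} when
\(I_v=I\), and \(D\) \emph{divisorial} when all its nonzero fractional ideals
are. Heinzer's question \cite{Heinzer}, posed in 1968, is whether the
normalization \(\overline D\) of a divisorial domain is always Pr\"ufer, that
is, whether the nonzero finitely generated ideals of \(\overline D\) are
invertible.

The answer is yes if \(D\) is integrally closed or Noetherian, by results of
\cite{Heinzer} and the Krull--Akizuki theorem. An equivalent question, about
the UM\(t\) property recalled in Section~\ref{sec:upper}, was given by Gabelli,
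Houston and Picozza \cite[Questions~3.7 and~3.8]{GHP}. Divisoriality of the
finitely generated ideals alone does not suffice, as Kim \cite{Kim} showed
using a coherent domain of Tran, Vo and Nguyen \cite{TVN}.

In November 2026 Tran \cite{Tran} settled the question in the negative. His
ring \(R\) is the kernel of a surjective derivation from \(k[[x,y]]\) to the
injective hull of \(k\). To prove \(R\) divisorial, he describes each quotient
\(R/cR\) by a nonzero nonunit as a square-zero extension of a complete local
ring, shows by Matlis duality that this quotient is the injective hull of its
own residue field, and deduces that its ideals are annihilators. We give an
elementary proof of his theorem \cite[Theorem~1.1]{Tran}, which is the case
\(k_0=\F_p\) of the following statement.

\begin{theorem}\label{thm:main}
Let \(k_0\) be a finite or countable field, and let \(k=k_0(t_1,t_2,\ldots)\)
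be the rational function field in countably many variables. Then
\(S=k[[x,y]]\) is the normalization of a local divisorial domain \(R\) of
dimension two. The ring \(\overline R=S\) is not Pr\"ufer, and \(R\) is not a
UM\(t\)-domain.
\end{theorem}

The ring is Tran's, built here from the inverse polynomials of Macaulay and
Northcott \cite{Northcott}. What is new is the proof of divisoriality. We
divide an ideal \(I\) by its greatest common divisor in \(S\). After this step,
an element \(b\in S\setminus I\) is separated from \(I\) by a single
\(k\)-linear form, and the product rule turns that form into a multiplier \(z\)
with \(zI\subseteq R\) and \(zb\notin R\). The rings \(R/cR\) never appear, nor
do we use injective modules, Matlis duality or K\"ahler differentials. We use
instead that \(S\) is a Noetherian factorial local ring of dimension two.
Subrings defined by derivations go back to Ferrand and Raynaud \cite{FR}. The
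identity \(S=R+cS\), its link with integrality, and the map
\(s\mapsto(s,\delta(s))\) used below all have counterparts in Olberding's
development of their method \cite[Sections~1 and~4]{Olberding}.

\section{A derivation onto inverse polynomials}

The field \(F=k((x))((y))\) contains \(S\), and
\[
    L=x\,k[[x]]((y))+y\,k((x))[[y]]
\]
is an \(S\)-submodule of \(F\). A series in \(F\) has only finitely many terms
\(x^iy^j\) with \(i,j\le0\), so \(F=k[x^{-1},y^{-1}]\oplus L\) as a
\(k\)-vector space. We identify the \(S\)-module \(E=F/L\) with
\(k[x^{-1},y^{-1}]\). Then \(S\) acts by multiplying and deleting all terms
with a positive exponent. The set \(E\) is countable, and each of its elements
is killed by \(x^q\) and \(y^q\) for large \(q\). As \(F\) is a field,
\(cE=E\) for \(0\ne c\in S\).

The next lemma is \cite[Lemma~2.1]{Tran}. We keep the idea of prescribing the
values at the \(t_i\), but prescribe them in a field, as in
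\cite[Lemma~3.4]{Olberding}.

\begin{lemma}\label{lem:derivation}
Some surjective derivation \(\delta:S\to E\) satisfies
\(\delta(x)=\delta(y)=0\).
\end{lemma}

\begin{proof}
Differentiating the coefficients of a power series gives a derivation
\(\nabla:S\to\prod_{j\ge1}F\), \(s\mapsto(\partial s/\partial t_j)_j\), which
kills \(x\) and \(y\). The \(\nabla t_i\) are the unit vectors, so they are
linearly independent over \(F\). Choose an \(F\)-linear form \(\ell\) on
\(\prod_jF\) whose values at these vectors run through the countable set
\(k[x^{-1},y^{-1}]\). Then \(\delta(s)=\ell(\nabla s)+L\) is as required.
\end{proof}

Let \(R\) be the subring \(\ker\delta\). It contains \(x\) and \(y\), and
\(\delta\) is \(R\)-linear. For \(u\in S\) and \(0\ne c\in R\) we have
\(\delta(u+cS)=\delta(u)+cE\), and therefore
\begin{equation}\label{eq:onto}
    \delta(u+cS)=E,\qquad S=R+cS.
\end{equation}
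The second equality holds because, by the first, each coset \(u+cS\) meets
\(R\).

Given \(s\in S\), take \(q\) with \(x^q\delta(s)=0\), and then \(r\in R\) with
\(s-r\in x^qS\). We have \(x^qs\in R\), and also \((s-r)^2\in R\) because
\(\delta((s-r)^2)=2(s-r)\delta(s)=0\). So the normal domain \(S\) lies in
\(\Frac R\) and is integral over \(R\). It follows that \(\overline R=S\), and
that \(R\), like \(S\), is local of dimension two. Its maximal ideal is
\(\m=R\cap\n\), where \(\n=(x,y)S\). The ideal \(\n\) of the local ring \(S\) is
not principal, hence not invertible, so \(S\) is not Pr\"ufer.

\section{Divisoriality by one linear form}

Call a nonzero fractional ideal \(I\) of \(R\) \emph{primitive} if
\(I\subseteq S\) and no prime element of \(S\) divides all elements of \(I\).

\begin{lemma}\label{lem:primitive}
If \(I\) is primitive, then \(I_v\subseteq S\), and
\(R\cap(x^q,y^q)S\subseteq I\) for some \(q\ge1\).
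\end{lemma}

\begin{proof}
Take \(0\ne c\in R\) with \(cI\subseteq R\). Then \(c\delta(I)=0\), so the
product rule gives \(ca_1\cdots a_n\in R\) for all \(a_1,\ldots,a_n\in I\). If
\(b\in I_v\), the definition of \(I_v\) lets us replace the factors \(a_i\) by
\(b\), one at a time. Hence \(cb^n\in R\subseteq S\) for all \(n\), and unique
factorization gives \(b\in S\).

The height-one primes of \(S\) are principal, so none contains \(IS\). As
\(\dim S=2\), some power of \(x\) is a finite sum \(\sum s_ia_i\) with
\(s_i\in S\) and \(a_i\in I\). A further power of \(x\) multiplies all the
\(s_i\) into \(R\). Thus \(x^q\in I\) for large \(q\), and likewise
\(y^q\in I\).

Now let \(r=x^qg+y^qh\in R\) with \(g,h\in S\). Since \(S=R+y^qS\), we may
assume \(g\in R\). Then \(y^q\delta(h)=0\), so \(\delta(h)\) has degree less
than \(q\) in \(y^{-1}\). Multiply \(\delta(h)\) by \(x^{-q}\) in
\(k[x^{-1},y^{-1}]\), and write the result as \(\delta(w)\) with \(w\in S\).
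Then \(y^q\delta(w)=0\) and \(x^q\delta(w)=\delta(h)\), whence
\[
    r=x^q(g+y^qw)+y^q(h-x^qw)\in x^qR+y^qR\subseteq I.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:divisorial}
Every primitive fractional ideal \(I\) is divisorial.
\end{proposition}

\begin{proof}
Suppose that \(b\in I_v\setminus I\). By Lemma~\ref{lem:primitive} we have
\(I_v\subseteq S\), and for a suitable \(Q=(x^q,y^q)S\) the \(R\)-linear map
\[
    \Phi:S\longrightarrow (S/Q)\oplus E,\qquad s\longmapsto(s+Q,\delta(s))
\]
has its kernel \(R\cap Q\) inside \(I\). Hence \(\Phi(b)\notin\Phi(I)\). Take
\(0\ne c\in x^qR\) with \(cI\subseteq R\). Then \(cI_v\subseteq R\cap Q\), so
\(c\) kills \(\Phi(I_v)\). Since \(S=R+cS\), the \(R\)-submodule \(\Phi(I)\) is
an \(S\)-submodule, and in particular a \(k\)-subspace. Choose a \(k\)-linear
form \(\lambda\) on \((S/Q)\oplus E\) that vanishes on \(\Phi(I)\) but not at
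\(\Phi(b)\).

Record the values of \(\lambda\) on the monomial bases of the two summands as
\[
    e=\sum_{0\le i,j<q}\lambda(x^iy^j+Q,0)\,x^{-i}y^{-j}\in E,\qquad
    u=\sum_{i,j\ge0}\lambda(0,x^{-i}y^{-j})\,x^iy^j\in S.
\]
If \(\tau:E\to k\) denotes the constant term, then
\(\lambda(s+Q,f)=\tau(se+uf)\) for \(s\in S\) and \(f\in E\). By
\eqref{eq:onto} there is \(z\in u+cS\) with \(\delta(z)=e\). For \(a\in I_v\)
we have \(c\delta(a)=0\), so the product rule reads
\(\delta(za)=ae+u\delta(a)\). Consequently
\[
    \tau\bigl(s\,\delta(za)\bigr)=\lambda\bigl(s\,\Phi(a)\bigr)
    \qquad(a\in I_v,\ s\in S).
\]
When \(a\in I\), the right side is zero for every \(s\). Taking \(s=x^iy^j\)
shows that each coefficient of \(\delta(za)\) vanishes, so \(zI\subseteq R\).
When \(a=b\) and \(s=1\), the right side is nonzero, so \(zb\notin R\). This
contradicts \(b\in I_v\).
\end{proof}

Any nonzero fractional ideal \(I\) of \(R\) has a primitive multiple
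\(\alpha I\) with \(0\ne\alpha\in\Frac S=\Frac R\): multiply \(I\) into \(R\),
and then divide by the greatest common divisor of its elements in \(S\).
Proposition~\ref{prop:divisorial} gives
\(\alpha I=(\alpha I)_v=\alpha I_v\). Hence \(R\) is a divisorial domain.

\section{Failure of the \texorpdfstring{UM\(t\)}{UMt} condition}
\label{sec:upper}

A nonzero ideal is a \emph{\(t\)-ideal} if it contains \(H_v\) whenever it
contains the nonzero finitely generated ideal \(H\). Divisorial ideals have
this property. The \emph{uppers to zero} in \(D[Z]\) are the nonzero primes
\(P\) with \(P\cap D=0\), and the UM\(t\) condition on \(D\) asks that all of
them be maximal among proper \(t\)-ideals. We test it on the prime used in
\cite[Corollary~4.1]{Tran}.

\begin{corollary}\label{cor:upper}
The ideal \(P=\{f\in R[Z]\mid f(y/x)=0\}\) is an upper to zero but not a
maximal \(t\)-ideal.
\end{corollary}

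\begin{proof}
The ideal \(P\) is prime, meets \(R\) in zero and contains \(xZ-y\). By Gauss's
lemma \(P\subseteq(xZ-y)S[Z]\subseteq\n[Z]\). So \(P\subseteq\m[Z]\), and the
inclusion is strict because \(x\notin P\).

Choose \(w\in S\) with \(\delta(w)=1\in E\). For \(r\in R\), the element
\(\delta(rw)=r\delta(w)\) is the constant term of \(r\), so \(rw\in R\) exactly
when \(r\in\m\). Thus \(\m[Z]=R[Z]\cap w^{-1}R[Z]\). As an intersection of two
principal fractional ideals, this proper ideal is divisorial, hence a
\(t\)-ideal. The corollary follows, and the proof of Theorem~\ref{thm:main} is
complete.
\end{proof}

\section*{Acknowledgment}
This note was prepared by Claude, an AI model. The counterexample, and with it
the answer to Heinzer's question, is due to \cite{Tran}.

\begingroup
\raggedright
\endgroup
\end{document}
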